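\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\HF}{{\scriptstyle\mathbf H}\mathfrak F}
\newcommand{\cd}{\operatorname{cd}_{\mathbb{Q}}}
\newcommand{\hd}{\operatorname{hd}_{\mathbb{Q}}}

\begin{document}

\title[Rational dimension and the Grigorchuk group]{Rational homological dimension and \\ the first Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gandini's theorem that the first Grigorchuk group $\GG$ has infinite rational cohomological dimension, has jump rational cohomology of height $1$, and lies outside Kropholler's class $\HF$. The K\"unneth formula and a counting argument replace both the theory of uniform embeddings and the classification of the finitely generated subgroups of $\GG$ up to commensurability.
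\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and let $\cd G$ be its cohomological dimension over $\Q$. One says that $G$ has \emph{jump rational cohomology of height $n$} if each subgroup $H$ of $G$ satisfies either $\cd H\leq n$ or $\cd H=\infty$. An action on a CW-complex is \emph{admissible} if it permutes the cells and the stabiliser of each cell fixes that cell pointwise. Kropholler's class $\HF$ \cite{kropholler} is the smallest class that contains the finite groups and is closed under the following rule: a group belongs to the class if it acts admissibly on a finite-dimensional contractible CW-complex with all cell stabilisers in the class.

Gandini proves in \cite{gandini} that the first Grigorchuk group $\GG$ has jump rational cohomology of height $1$, that $\cd\GG=\infty$, and hence that $\GG\notin\HF$. He obtains $\cd\GG=\infty$ from the commensurability of $\GG$ with its square, using Sauer's theorem on uniform embeddings \cite{sauer} and Serre's theorem on subgroups of finite index. The jump comes from the theorem of Grigorchuk and Wilson \cite{GW} that all infinite finitely generated subgroups of $\GG$ are commensurable with $\GG$. A theorem of Petrosyan \cite{petrosyan} then excludes $\GG$ from $\HF$. Francoeur and Leemann \cite{FL} find further examples by developing the subgroup induction method of \cite{GW}; see \cite[Section 2]{FKLZ} for a recent discussion of groups outside $\HF$. We know of no earlier proof of the jump that avoids this structure theory.

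Here we prove the whole statement without any of these four theorems. The only result about $\GG$ that we quote is Grigorchuk's original one: $\GG$ is infinite and periodic. The idea is to take an infinite finitely generated subgroup $H$ of least rational homological dimension. If this dimension is finite, the K\"unneth formula provides, at every level of the binary tree, a subtree whose pointwise stabiliser in $H$ is locally finite. Counting restrictions to these subtrees shows that $H$ has an infinite quotient of linear growth, which a periodic group cannot have.

The closest earlier argument is Nekrashevych's proof that contracting groups have no non-abelian free subgroups \cite{nekfree}. It also plays the intersections of kernels of actions on subtrees against the slow growth of orbits. Our count is the usual one for the growth of Schreier graphs of contracting groups; see \cite{BG} and \cite[2.13.8]{nekbook}. The lemmas of Section 2 are known, and we include their short proofs. Our contribution is the way these ingredients are combined in Proposition \ref{key}. In Section 4, which is not needed for $\GG$, we recover the results of \cite{gandini} on multilateral groups and regular branch groups.

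\section{Background}

An extension of a locally finite group by a locally finite group is locally finite. Thus the product $R(G)$ of all locally finite normal subgroups of a group $G$ is locally finite. It is a characteristic subgroup, so $N\trianglelefteq G$ implies $R(N)\leq R(G)$. It follows that \emph{$R(G)$ contains every locally finite subnormal subgroup of $G$}.

The rational homological dimension $\hd G$ is the flat dimension of the trivial $\Q G$-module $\Q$. Equivalently, it is the supremum of the $n$ such that $H_n(G,M)\neq0$ for some $\Q G$-module $M$. For $H\leq G$ we have $\hd H\leq\hd G\leq\cd G$. General references are \cite{bieri,brown}.

\begin{LM}\label{hom}
Let $G$ be a group.
\begin{enumerate}
\item $\hd G=0$ if and only if $G$ is locally finite.
\item If $A,B\trianglelefteq G$ and $A\cap B$ is locally finite, then $\hd A+\hd B\leq\hd G$.
\end{enumerate}
\end{LM}

\begin{proof}
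(1) Finite groups have dimension $0$, and homology commutes with directed unions. Conversely, let $\hd G=0$ and let $H\leq G$ be finitely generated. The $\Q H$-module $\Q$ is flat and finitely presented, hence projective. So $\Q H\to\Q$ splits, $\Q H$ has a non-zero $H$-invariant element, and $H$ is finite.

(2) If $N$ is a locally finite normal subgroup of a group $E$, then by (1) the Lyndon--Hochschild--Serre spectral sequence gives $H_n(E,M)\cong H_n(E/N,M_N)$ for all $\Q E$-modules $M$. Hence $\hd E=\hd (E/N)$. We may therefore factor out $A\cap B$ and assume that $A\times B\leq G$. By the K\"unneth formula over $\Q$, the space $H_{p+q}(A\times B,M\otimes M')$ contains $H_p(A,M)\otimes H_q(B,M')$, which is non-zero whenever both factors are.
\end{proof}

The next lemma is due to Justin \cite{justin}. The proof uses the argument of Morse and Hedlund \cite{MH} on words with few subwords.

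\begin{LM}\label{linear}
Let $G$ be an infinite group with a finite symmetric generating set $S$. Suppose that, for some $C$ and all $r\geq1$, the ball of radius $r$ has at most $Cr$ elements. Then $G$ has an element of infinite order.
\end{LM}

\begin{proof}
Order the words in $S$ first by length and then lexicographically. Call a word \emph{minimal} if it is the least word representing its element of $G$. There are infinitely many minimal words, and their subwords (blocks of consecutive letters) are minimal. By K\"onig's lemma there is a right-infinite word $w$ all of whose finite subwords are minimal.

Let $p(k)$ be the number of distinct subwords of $w$ of length $k$. Each extends to the right, so $p(k)\leq p(k+1)$. Since $p(0)+\dots+p(r)\leq Cr$ for all $r\geq 1$, the function $p$ is not strictly increasing; say $p(k)=p(k+1)$. Then each subword of length $k$ determines the letter that follows it. Some such subword occurs twice, so $w$ ends in $uuu\cdots$ for a non-empty word $u$. The powers of $u$ are distinct minimal words, and so they represent distinct elements of $G$.
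\end{proof}

The last assertion of the following lemma is the case of \cite[3.2]{petrosyan} that we need.

\begin{LM}\label{criterion}
Let $G$ be an infinite finitely generated group such that $\hd H=\infty$ for every infinite finitely generated $H\leq G$. Then $\cd G=\infty$, the group $G$ has jump rational cohomology of height $1$, and $G\notin\HF$.
\end{LM}

\begin{proof}
We have $\cd G\geq\hd G=\infty$. Moreover, the hypothesis implies that
\begin{equation*}
H\leq G \text{ and } \hd H<\infty\quad\Longrightarrow\quad H\text{ is locally finite}.\tag{$*$}
\end{equation*}

Let $H\leq G$ with $\cd H<\infty$. By $(*)$ and countability, $H$ is a union of finite subgroups $H_1\leq H_2\leq\cdots$. Joining each coset $hH_i$ to $hH_{i+1}$ gives a tree on which $H$ acts with finite stabilisers. Its rational chain complex is a projective resolution of $\Q$, so $\cd H\leq1$.

Now let $H\leq G$ act admissibly on a finite-dimensional contractible CW-complex with locally finite cell stabilisers. The rational chain modules are sums of modules $\Q H\otimes_{\Q L}\Q$ with $L$ locally finite, and these are flat by Lemma \ref{hom}(1). Hence $\hd H<\infty$, and $H$ is locally finite by $(*)$. Thus the class of groups that are locally finite or do not embed in $G$ is closed under the rule defining $\HF$. This class contains the finite groups, so it contains $\HF$, but it does not contain $G$.
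\end{proof}

\section{The first Grigorchuk group, rational dimension and $\HF$}

Let $T$ be the rooted tree of finite words in $\{0,1\}$, and let $vT$ be the subtree of words beginning with $v$. The group $\GG$ is generated by the automorphisms $a,b,c,d$ of $T$ given by
\begin{align*}
a(0w)&=1w, & b(0w)&=0\,a(w), & c(0w)&=0\,a(w), & d(0w)&=0w,\\
a(1w)&=0w, & b(1w)&=1\,c(w), & c(1w)&=1\,d(w), & d(1w)&=1\,b(w).
\end{align*}
These formulas show that the generators are involutions and that $\{1,b,c,d\}$ is a subgroup. By \cite{grigorchuk}, $\GG$ is infinite and all its elements have finite order; see also \cite[Chapter VIII]{harpe}. We write $|g|$ for the length of $g$ with respect to $a,b,c,d$.

\begin{LM}\label{count}
Let $v$ be a vertex of level $n$. The elements $g\in\GG$ with $|g|\leq2^n$ restrict to at most $5\cdot2^n$ distinct maps $vT\to T$.
\end{LM}

\begin{proof}
Define the section $g_v$ by $g(vw)=g(v)\,g_v(w)$. For $x\in\{0,1\}$ we have $(gh)_x=g_{h(x)}h_x$. The sections of $a$ at $0$ and $1$ are trivial, and those of $b,c,d$ have length at most $1$. In a shortest word for $g$ no two letters from $\{b,c,d\}$ are adjacent. So if $|g|\leq2k$, there are at most $k$ such letters, and $|g_x|\leq k$.

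Applying this $n$ times, we see that $|g|\leq2^n$ implies $g_v\in\{1,a,b,c,d\}$. The restriction of $g$ to $vT$ is determined by $g_v$ and by $g(v)$, which is one of $2^n$ vertices.
\end{proof}

\begin{prop}\label{key}
Every infinite finitely generated subgroup of $\GG$ has infinite rational homological dimension.
\end{prop}

\begin{proof}
Suppose not, and choose an infinite finitely generated $H\leq\GG$ with $m=\hd H$ as small as possible. Then $1\leq m<\infty$ by Lemma \ref{hom}(1), and every subgroup of $H$ that is not locally finite has dimension $m$. For a vertex $v$, let $H_v$ be the stabiliser of $v$ in $H$, and let $F_v\trianglelefteq H_v$ be the kernel of its action on $vT$.

We first show that \emph{every level contains a vertex $v$ with $F_v$ locally finite}. At the root, $F_v$ is trivial. Suppose that $F_v$ is locally finite. The groups $F_{v0}$ and $F_{v1}$ are normal in $H_{v0}=H_{v1}$, and their intersection is $F_v$. Lemma \ref{hom}(2) gives
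\[
\hd F_{v0}+\hd F_{v1}\leq m<2m.
\]
So one of $F_{v0}$, $F_{v1}$ is locally finite, and the claim follows by induction.

Along the path from the root to $v$, each vertex stabiliser has index at most $2$ in the preceding one. Hence $F_v$ is subnormal in $H$. For the vertices $v$ just found we therefore have $F_v\leq R(H)$.

Now let $S$ be a finite symmetric generating set of $H$, and put $\ell=\max_{s\in S}|s|$. Given $r\geq1$, choose $n$ with $\ell r\leq2^n<2\ell r$, and a vertex $v$ of level $n$ with $F_v\leq R(H)$. If $g,h\in H$ agree on $vT$, then $g^{-1}h\in F_v$, so $g$ and $h$ have the same image in $H/R(H)$. A product of at most $r$ elements of $S$ has length at most $2^n$ in $\GG$. By Lemma \ref{count}, the ball of radius $r$ in $H/R(H)$, with respect to the image of $S$, has at most
\[
5\cdot2^n<10\,\ell r
\]
elements. Since $H/R(H)$ is periodic, it is finite by Lemma \ref{linear}. Then $H$ is locally finite, contrary to its choice.
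\end{proof}

\begin{thm}[Gandini \cite{gandini}]\label{main}
The group $\GG$ satisfies $\cd\GG=\infty$ and has jump rational cohomology of height $1$. It does not belong to $\HF$.
\end{thm}

\begin{proof}
By Proposition \ref{key}, Lemma \ref{criterion} applies to $\GG$.
\end{proof}

\begin{rem}
The height cannot be lowered to $0$. It is well known that $\GG$ has a non-trivial subgroup $K$ containing a copy of $K\times K$ \cite{BGS}. By iteration, $K$ contains the restricted direct product of infinitely many copies of $K$, and hence an infinite periodic abelian group $A$. Being countably infinite and locally finite, $A$ has $\cd A=1$.
\end{rem}

\section{Multilateral groups and regular branch groups}

Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Following \cite{gandini}, an infinite group $G$ is \emph{multilateral} if it is commensurable with $G^k$ for some $k\geq2$. It is \emph{strongly multilateral} if, in addition, each infinite finitely generated subgroup is commensurable with $G^j$ for some $j\geq1$. A regular branch group on the $k$-ary tree is multilateral: by definition \cite{BGS} it is infinite and has a subgroup $K$ of finite index that is commensurable with $K^k$. The general results of \cite{gandini} on these groups also follow from Section 2.

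\begin{thm}[Gandini \cite{gandini}]
Let $G$ be a finitely generated multilateral group, for example a finitely generated regular branch group. Then $\cd G=\infty$. If $G$ is strongly multilateral, then it has jump rational cohomology of height $1$ and $G\notin\HF$.
\end{thm}

\begin{proof}
Choose a subgroup $L$ of finite index in $G$ with $m=\hd L\in\mathbb N\cup\{\infty\}$ as small as possible. Since $L$ is infinite and finitely generated, $m\geq1$. The group $L$ is commensurable with $G^k$ for some $k\geq 2$, so it contains a copy of a subgroup $U$ of finite index in $G^k$. The intersections of $U$ with the first two factors have finite index in those factors, are normal in $U$, and meet trivially. Lemma \ref{hom}(2) gives $2m\leq m$, so $m=\infty$. In particular $\cd G=\infty$.

A group commensurable with $G^j$, where $j\geq1$, contains a copy of a subgroup of finite index in $G$. Its rational homological dimension is therefore infinite. So if $G$ is strongly multilateral, Lemma \ref{criterion} applies.
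\end{proof}

\begin{thebibliography}{FKLZ25}

\bibitem[BG00]{BG} L.~Bartholdi and R.~I. Grigorchuk, \emph{On the spectrum of Hecke type operators related to some fractal groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 1--41.

\bibitem[BG\v{S}03]{BGS} L.~Bartholdi, R.~I. Grigorchuk and Z.~\v{S}uni\'k, \emph{Branch groups}, Handbook of Algebra, Vol.~3, North-Holland, 2003, 989--1112.

\bibitem[Bie81]{bieri} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematical Notes, 1981.

\bibitem[Bro82]{brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[FKLZ25]{FKLZ} F.~Fournier-Facio, P.~H. Kropholler, R.~A. Lyman and M.~C.~B. Zaremsky, \emph{Finiteness properties of stabilisers of oligomorphic actions}, arXiv:2506.02319.

\bibitem[FL20]{FL} D.~Francoeur and P.-H. Leemann, \emph{Subgroup induction property for branch groups}, arXiv:2011.13310.

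\bibitem[Gan12]{gandini} G.~Gandini, \emph{Cohomological invariants and the classifying space for proper actions}, Groups Geom. Dyn. \textbf{6} (2012), 659--675; arXiv:1106.3022.

\bibitem[Gri80]{grigorchuk} R.~I. Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funct. Anal. Appl. \textbf{14} (1980), 41--43.

\bibitem[GW03]{GW} R.~I. Grigorchuk and J.~S. Wilson, \emph{A structural property concerning abstract commensurability of subgroups}, J. London Math. Soc. (2) \textbf{68} (2003), 671--682.

\bibitem[Har00]{harpe} P.~de la Harpe, \emph{Topics in geometric group theory}, University of Chicago Press, 2000.

\bibitem[Jus71]{justin} J.~Justin, \emph{Groupes et semi-groupes \`a croissance lin\'eaire}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{273} (1971), A212--A214.

\bibitem[Kro93]{kropholler} P.~H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra \textbf{90} (1993), 55--67.

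\bibitem[MH38]{MH} M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem[Nek05]{nekbook} V.~Nekrashevych, \emph{Self-similar groups}, Mathematical Surveys and Monographs 117, Amer. Math. Soc., 2005.

\bibitem[Nek10]{nekfree} V.~Nekrashevych, \emph{Free subgroups in groups acting on rooted trees}, Groups Geom. Dyn. \textbf{4} (2010), 847--862; arXiv:0802.2554.

\bibitem[Pet07]{petrosyan} N.~Petrosyan, \emph{Jumps in cohomology and free group actions}, J. Pure Appl. Algebra \textbf{210} (2007), 695--703.

\bibitem[Sau06]{sauer} R.~Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. \textbf{16} (2006), 476--515.

\end{thebibliography}

\end{document}
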